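\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\mpm}{m_{\mathrm{pm}}}
\newcommand{\miso}{m_{\mathrm{iso}}}
\newcommand{\Tpm}{T_{\mathrm{pm}}}
\newcommand{\Tiso}{T_{\mathrm{iso}}}
\newcommand{\Gall}{G^{\mathrm{all}}}

\title{Perfect matchings in the K\H{o}nig graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{K\H{o}nig} if its matching number equals its vertex cover number. In the K\H{o}nig graph process the edges of $K_n$, for even $n$, are offered in a random order, and an edge is kept whenever the resulting graph is K\H{o}nig. Kam\v{c}ev, Krivelevich, Morrison and Sudakov showed that a perfect matching is likely to appear after between $(\frac12+\frac1{70})n\log n$ and $(1+o(1))n\log n$ steps. They asked for the threshold, and predicted that it is $(1+o(1))\frac34n\log n$. We confirm this prediction, with an error term of order $n$, which is best possible. We also show that the edge destroying the last isolated vertex completes a perfect matching with limiting probability exactly $1/2$, and that otherwise the delay is asymptotically geometric. The proofs build on the method of charges that Krivelevich, Kwan, Loh and Sudakov used for the $k$-matching-free process.
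\end{abstract}

\section{Introduction}

In random graphs, a spanning structure often appears as soon as the simplest local obstruction to it has gone. Perfect matchings are the standard example. If the edges of $K_n$, for even $n$, are inserted in a uniformly random order, then by a theorem of Erd\H{o}s and R\'enyi \cite{ER} a perfect matching appears after about $\frac12n\log n$ steps. Bollob\'as and Thomason \cite{BT} proved that it is a.a.s.\footnote{An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.} completed by the very edge that destroys the last isolated vertex.

The picture is less clear for \emph{constrained} processes, where an edge is inserted only if the graph retains a prescribed property. Their study goes back to Ruci\'nski and Wormald \cite{RW} and to Erd\H{o}s, Suen and Winkler \cite{ESW}. There are now powerful methods for local constraints such as triangle-freeness \cite{Boh}, but global constraints have had to be treated one at a time. Examples include planarity \cite{GSST}, satisfiability \cite{KSV} and a bound on the matching number. For the last of these, Krivelevich, Kwan, Loh and Sudakov \cite{KKLS} recorded alternating paths by giving \emph{charges} to vertices, and read off from the charges which edges are forbidden. In their final sentence they suggested a model in which the matching number is tied to the vertex cover number, without analysing it.

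That model was taken up by Kam\v{c}ev, Krivelevich, Morrison and Sudakov \cite{KKMS}. Write $\nu(G)$ for the size of a largest matching in $G$, and $\tau(G)$ for the size of a smallest vertex cover. Always $\nu(G)\le\tau(G)$, and $G$ is called \emph{K\H{o}nig} if equality holds. Let $n$ be even, let $N=\binom n2$, and let $e_1,\dots,e_N$ be the edges of $K_n$ in a uniformly random order. The \emph{K\H{o}nig graph process} starts with the empty graph $G_0$ and continues by
\[
G_m=\begin{cases}G_{m-1}+e_m&\text{if }G_{m-1}+e_m\text{ is K\H{o}nig};\\ G_{m-1}&\text{otherwise.}\end{cases}
\]
We say that $e_m$ is \emph{offered} at step $m$, and that it is \emph{accepted} in the first case. The constraint is global and is not monotone. Let $\miso$ be the first step at which there is no isolated vertex, and let $\mpm\ge\miso$ be the first step at which there is a perfect matching.

It was proved in \cite{KKMS} that a.a.s.
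\[
\Bigl(\frac12+\frac1{70}\Bigr)n\log n\le\miso\le\mpm\le(1+o(1))\,n\log n,
\]
and these appear to be the best bounds so far. In particular the constraint delays the perfect matching, even though it never forbids an edge that increases the matching number. The authors asked for the threshold \cite[Question~8.1]{KKMS}, and reported a heuristic suggesting that it is $(1+o(1))\frac34n\log n$. Our main result answers their question.

\begin{thm}\label{thm:threshold}
If $h=h(n)\to\infty$, then a.a.s.
\[
\Bigl|\mpm-\frac34n\log n\Bigr|\le hn.
\]
The error term is best possible: for fixed $\varepsilon>0$, any given interval of length $\varepsilon n$ contains $\mpm$ with probability at most $2\varepsilon+o(1)$.
\end{thm}

We also determine what becomes of the Bollob\'as--Thomason theorem. It turns out to hold half of the time.

\begin{thm}\label{thm:hitting}
We have $\Pr(\mpm=\miso)\to1/2$, and for each fixed $j\ge1$,
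\[
\Pr(\mpm=\miso+j)\to\frac18\Bigl(\frac34\Bigr)^{j-1}.
\]
\end{thm}

Here is an informal explanation of the constant $3/4$. Measure time in units of $n/2$ steps, so that each vertex is offered edges at rate $1$. An isolated vertex may be joined to a vertex of a minimum cover, which accounts for about half of the graph. It may also be joined to a negatively charged vertex, and the negative charge occupies either almost none or almost all of the other half. So each isolated vertex is picked up at rate $1/2$ or at rate $1$. Typically, every time this happens the process switches from one rate to the other. It therefore spends two thirds of its time at the slower rate, the average rate is $2/3$, and the isolated vertices last until time $\frac32\log n$.

The existence of slow steps was discovered in \cite{KKMS}, where they are called \emph{unhelpful} and shown to make up a positive proportion of all steps. To find the exact proportion we follow the strategy of \cite{KKLS}: we describe the acceptable edges by charges, and we control small charged components through a race between the few edges that could build them and the many edges that would leave them. In \cite{KKLS} one maximum matching can be fixed early on, whereas here the matching keeps changing. We deal with this by tracking a monotone statistic that does not depend on the choice of matching, and whose parity tells us the current rate. Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:threshold}, except for its last sentence, which is proved together with Theorem~\ref{thm:hitting} in Section~\ref{sec:hitting}.

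Our analysis also describes the earlier stages of the process. In \cite{KKMS} it was shown that a maximum matching of $G_m$ is likely to miss at most $ne^{-3m/(10n)}$ vertices, provided that $m/n$ is large and $m\le2n\log n$. We find the correct exponent.

\begin{prop}\label{prop:trajectory}
If $h\to\infty$, then a.a.s.\ for all $m\le\frac34n\log n-hn$, both $n-2\nu(G_m)$ and the number of isolated vertices of $G_m$ lie between $ne^{-4m/(3n)-h}$ and $ne^{-4m/(3n)+h}$.
\end{prop}

Another result of \cite{KKMS} says that at most steps of order $n\log n$, only about half of the vertices belong to a minimum cover. In fact there are no exceptional steps, and this behaviour sets in after linearly many steps.

\begin{prop}\label{prop:cover}
For every $\varepsilon>0$ there is $K$ such that a.a.s., for all $m\ge Kn$, at most $(1/2+\varepsilon)n$ vertices belong to a minimum vertex cover of $G_m$.
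\end{prop}

These two propositions are proved in Sections~\ref{sec:trajectory} and~\ref{sec:cover}.

\subsection{Notation}

Let $V=\{1,\dots,n\}$. A matching \emph{exposes} the vertices that it does not cover. The \emph{deficiency} $d(G)=|V(G)|-2\nu(G)$ is the number of vertices exposed by a maximum matching. For an independent set $X$, we write $N(X)$ for the set of vertices with a neighbour in $X$, and we put $\sigma(X)=|X|-|N(X)|$. A subscript indicates the graph when necessary.

Logarithms are natural, and $x\land y$ and $x\lor y$ denote the minimum and the maximum. Constants implicit in $O(\cdot)$ are absolute, and $n$ is always large. A random variable is $\Op(1)$ if for every $h\to\infty$ its absolute value is a.a.s.\ at most $h$. When such a term depends on a time parameter, we mean that its supremum over the stated range is $\Op(1)$. Throughout, $\delta=1/100$ and $L=2\log n$.

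\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

We begin with some deterministic facts about charges, and define the \emph{local deficiency}, which is the statistic we will track. After passing to continuous time, we show that a large charged set must fill almost the whole graph, and that small charged sets other than isolated vertices are rare. This allows us to compute the drift of the local deficiency, up to errors whose integral over time is bounded.

\subsection{Charges and the local deficiency}

For a K\H{o}nig graph $G$, let $W=W(G)$ be the union of all minimum covers, and let $D=D(G)$ be the set of vertices exposed by some maximum matching. A pair of vertices is \emph{augmenting} if some maximum matching exposes both of them, or equivalently if adding it to $G$ increases $\nu$. For $u\in D$, let $D_u$ be the set of vertices forming an augmenting pair with $u$.

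We will use two simple observations repeatedly. First, a minimum cover of a K\H{o}nig graph consists of exactly one endpoint from each edge of any given maximum matching. Second, if $X$ is independent then every matching exposes at least $\sigma(X)$ vertices of $X$.

The first two parts of the next lemma are a special case of the Gallai--Edmonds theory (see \cite{LP}), which we prove with the charging procedure of \cite{KKLS}. The third part was observed in \cite{KKMS}.

\begin{lem}\label{lem:charges}
Let $G$ be a K\H{o}nig graph, with any number of vertices, and let $d=d(G)$.
\begin{enumerate}
\item[(1)] The set $D$ is independent and disjoint from $W$, and $\sigma(D)=d$.
\item[(2)] For each $u\in D$ we have $D_u\subseteq D$ and $\sigma(D_u)=d-1$.
\item[(3)] For a non-edge $e$, the graph $G+e$ is K\H{o}nig if and only if $e$ meets $W$ or is augmenting.
\end{enumerate}
\end{lem}

\begin{proof}
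No minimum cover meets $D$, so $D$ is independent and disjoint from $W$. Fix a maximum matching $M$ and a minimum cover $C$, and give each exposed vertex a negative charge. While some uncharged vertex $a$ has a negative neighbour, give $a$ a positive charge and give its partner in $M$ a negative charge. By induction, negative vertices lie outside $C$ and positive vertices lie in $C$; in particular $a$ always has a partner.

Let $D'$ be the final set of negative vertices. It is independent and $N(D')$ is the set of positive vertices, so $\sigma(D')=d$. Hence every maximum matching exposes only vertices of $D'$, that is, $D\subseteq D'$. Conversely, each negative vertex received its charge along an alternating path of even length from an exposed vertex, its \emph{root}. Switching $M$ along this path exposes it. So $D'=D$, proving (1).

If $u\in D$ then $\nu(G-u)=\nu(G)$, so $G-u$ is a K\H{o}nig graph of deficiency $d-1$, and $D(G-u)=D_u\subseteq D$. Since $u$ has no neighbour in $D$, part (2) follows by applying (1) to $G-u$.

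Finally, if $e$ meets $W$ then $\tau(G+e)=\tau(G)$, so $G+e$ is K\H{o}nig. Otherwise $\tau(G+e)=\tau(G)+1$, and $G+e$ is K\H{o}nig exactly when $e$ is augmenting.
\end{proof}

From now on all graphs have vertex set $V$. Define the \emph{local deficiency}
\[
k=k(G)=\max\{\sigma(X):X\text{ is independent and }|X|\le\delta n\},
\]
so that $0\le k\le d$. Without the size restriction this would be the \emph{critical difference}, which equals $d$ in a K\H{o}nig graph (see \cite{LM}). With the restriction, $k$ measures the part of the deficiency that is caused by small sets. A \emph{witness} is an inclusion-minimal set attaining the maximum.

An independent set $X$ is a \emph{cluster} if $1\le|X|\le\delta n$, $\sigma(X)\ge0$, and the bipartite graph of edges between $X$ and $N(X)$ is connected. For example, an isolated vertex is a cluster. A cluster is \emph{deficient} if $|X|\ge2$ and $\sigma(X)\ge1$. We use three counts:
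\begin{itemize}
\item $I$ is the number of isolated vertices;
\item $R$ is the number of vertices that belong to a deficient cluster;
\item $Q$ is the number of \emph{marked} vertices, meaning those in $X\cup N(X)$ for some cluster $X$.
\end{itemize}
If $X$ is a witness, then by minimality each component of the bipartite graph between $X$ and $N(X)$ has more vertices in $X$ than in $N(X)$. So $X$ is a union of deficient clusters and at most $k$ isolated vertices. Also, any set of at most $\delta n$ isolated vertices is allowed in the definition of $k$. Therefore
\begin{equation}\label{eq:witness}
I\land\lfloor\delta n\rfloor\le k\le|X|\le(I\land k)+R\le Q.
\end{equation}

\begin{lem}\label{lem:step}
Let $X$ be a witness for $G$.
\begin{enumerate}
\item[(1)] For every non-edge $e$ we have $0\le k(G)-k(G+e)\le|e\cap X|$.
\item[(2)] If $Q\le\delta n$, $x$ is isolated and $a$ is unmarked, then $k(G+xa)<k(G)$.
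\end{enumerate}
\end{lem}

\begin{proof}
An independent set of $G+e$ is independent in $G$, with at least as large a value of $\sigma$. Also, $X\setminus e$ is independent in $G+e$, and its neighbourhood is contained in $N_G(X)$. This proves (1).

For (2), let $G'=G+xa$, let $X'$ be a witness for $G'$, and suppose that $k(G')=k(G)$. Then $N_{G'}(X')=N_G(X')$, as otherwise $\sigma_G(X')>k(G)$. Since $x$ is isolated in $G$, it follows that $a\notin X'$.

Suppose that $x\in X'$. Then $a\in N_G(X')$, so $a$ has a second neighbour in $X'$. Let $Z\subseteq X'$ be the part of $X'$ in the component containing $x$ of the bipartite graph between $X'$ and $N_{G'}(X')$. We have $\sigma_{G'}(Z)\ge1$, and $x$ is a leaf of this component. Hence $Z\setminus\{x\}$ is a cluster of $G$ with $a$ in its neighbourhood, contradicting the assumption that $a$ is unmarked.

So neither $x$ nor $a$ lies in $X'$, and $X'$ is a union of clusters of $G$. Then all vertices of $X'\cup\{x\}$ are marked in $G$, so this independent set has size at most $Q\le\delta n$. But $\sigma_G(X'\cup\{x\})=k(G)+1$, a contradiction.
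\end{proof}

Call a K\H{o}nig graph \emph{slow} if $k=d$, \emph{fast} if $k=d-1$, and \emph{unstable} if $k\le d-2$. Since $n$ is even, so is $d$. Thus $k$ is even in a slow graph and odd in a fast graph.

\begin{lem}\label{lem:states}
If $G$ is slow then $|D|\le Q$, and otherwise $|D|>\delta n$. If $G$ is unstable then $|D_u|>\delta n$ for every $u\in D$, so there are at least $\delta^2n^2/2$ augmenting pairs.
\end{lem}

\begin{proof}
If $k=d$ then a witness contains all the exposed vertices of every maximum matching, so it contains $D$, and we apply \eqref{eq:witness}. The other claims follow from Lemma~\ref{lem:charges}, because an independent set with $\sigma>k$ has more than $\delta n$ vertices.
\end{proof}

\subsection{Passing to continuous time}

Offer each pair at an independent exponential time with mean $n$. This puts the pairs in a uniformly random order. Let $G(t)$ and $\Gall(t)$ be the graphs of pairs accepted and offered by time $t$, and let $\cF_t$ be the history up to time $t$. We write $d(t)$, $k(t)$, $W(t)$ and so on for the parameters of $G(t)$, and $\Tiso$ and $\Tpm$ for the times corresponding to $\miso$ and $\mpm$. Applying the Chernoff bound at the multiples of $1/\log n$ and using monotonicity, we see that a.a.s.
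\begin{equation}\label{eq:clock}
|E(\Gall(t))|=tn/2+o(n)\qquad\text{uniformly for }t\le L.
\end{equation}

A pair is \emph{available} if it has not yet been offered and would be accepted if it were offered now. Each available pair is accepted at rate $1/n$. We need two standard martingales associated with such a jump process (see for example \cite{Bre}).

For the first, fix a set $F$ of pairs and a time $s_0$, and let $a_F(s)$ be the number of available pairs in $F$ at time $s$. For $t\ge s_0$ put
\begin{equation}\label{eq:Z}
Z_F(t)=\one\{\text{no pair of $F$ is accepted in }(s_0,t]\}\cdot\exp\Bigl(\frac1n\int_{s_0}^ta_F(s)\,ds\Bigr).
\end{equation}
This process drops to zero at rate $a_F/n$ and otherwise grows exponentially at the same rate, so it is a nonnegative martingale starting from $1$. In particular, given $\cF_{s_0}$, it ever reaches $e^x$ with probability at most $e^{-x}$. It remains a martingale if we condition in advance on the offer times of some pairs outside $F$.

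The second martingale is used in the following form.

\begin{lem}\label{lem:drift}
Let $J$ be one of the parameters $I$ and $k$. Suppose that $0\le\varphi(j)-\varphi(j-1)\le2/j$ for all $j\ge1$, and define the \emph{drift}
\[
\mu(t)=\frac1n\sum_{e\text{ available}}\bigl(\varphi(J(G(t)))-\varphi(J(G(t)+e))\bigr).
\]
Then $\varphi(J(t))=\varphi(J(0))-\int_0^t\mu(s)\,ds+\Op(1)$ for $t\le L$.
\end{lem}

\begin{proof}
The error term is a martingale of finite variation, with the same jumps as $\varphi(J(t))$. The parameter $J$ never increases and drops by at most $2$ at a time. So it leaves each value $j$ at most once, and the corresponding jump has size at most $6/j$. Hence the variance of the martingale is at most $\sum_j36/j^2$, and Doob's inequality completes the proof.
\end{proof}

Next we record a crude bound on the deficiency. Let $t_0$ be a large constant, with $t_0^{-3/4}\le1/50$. Let $\cE(t)\in\cF_t$ be the event that $\Gall(t)$ has maximum degree at most $\log^2n$, and that $d(s)\le ns^{-3/4}$ for all $s\in[t_0,t]$. These events decrease with $t$, and on $\cE(t)$ we have
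\begin{equation}\label{eq:crude}
|W(s)|\ge\nu(G(s))\ge0.49n\qquad\text{for }t_0\le s\le t.
\end{equation}

\begin{lem}\label{lem:crude}
A.a.s.\ $\cE(L)$ holds.
\end{lem}

\begin{proof}
The degree bound follows from the Chernoff bound. For the deficiency we argue as in \cite{KKMS}. By updating along augmenting paths, we can choose maximum matchings of the graphs $G(t)$ so that the exposed set only shrinks. If both ends of an offered pair were still exposed, then it would have been augmenting when offered, and hence accepted. This is impossible, so $\Gall(t)$ has an independent set of size $d(t)$.

Let $t=2^it_0\le L$ for an integer $i\ge0$, and let $a=\lceil n(2t)^{-3/4}\rceil$. The expected number of independent sets of size $a$ in $\Gall(t)$ is
\[
\binom na\exp\Bigl(-\frac tn\binom a2\Bigr)\le\Bigl(e(2t)^{3/4}e^{-t^{1/4}/4}\Bigr)^a\le2^{-a}.
\]
So a.a.s.\ $d(t)\le n(2t)^{-3/4}$ for all these $t$, and the lemma follows because $d$ is nonincreasing.
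\end{proof}

\subsection{Large charged sets: barriers}

A \emph{barrier} is a pair $(X,Y)$ of disjoint vertex sets such that $|X|\ge\delta n$, $|Y|\le|X|$, and every edge meeting $X$ has its other end in $Y$. Note that $|Y|\le n/2$. If $C$ is a minimum cover of a K\H{o}nig graph, then $(V\setminus C,C)$ is a barrier. By Lemmas~\ref{lem:charges} and~\ref{lem:states}, so is $(D,N(D))$ if the graph is not slow, and so is each $(D_u,N(D_u))$ if it is unstable. Define
\[
\beta=n/2-\min\{|Y|:(X,Y)\text{ is a barrier}\}.
\]
These examples show that
\begin{equation}\label{eq:beta}
|W|\ge\frac n2-\beta\ \text{ always},\qquad |D|\ge\frac n2-\beta\ \text{ unless slow},\qquad |D_u|\ge\frac n2-\beta\ \text{ if unstable}.
\end{equation}
A barrier at time $t$ was a barrier at all earlier times, so $\beta(t)$ is nonincreasing.

\begin{lem}\label{lem:barrier}
There is a constant $t_1$ such that a.a.s., for all $t_1\le t\le L$,
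\begin{enumerate}
\item[(1)] $\beta(t)\le d(t/4)/2+O(nt^{-5/3})=O(nt^{-3/4})$;
\item[(2)] $|W(t)|\le n/2+\beta(t)$.
\end{enumerate}
\end{lem}

The starting point is an idea from \cite{KKMS}: a large independent set cannot survive if it contains many acceptable pairs for a long time. One application gives an error term that is not integrable in $t$, but it also shows that there are few barriers. This makes a second application more efficient.

\begin{proof}
Fix disjoint $X,Y$ with $|X|\ge\delta n$, and let $F$ be the set of pairs that meet $X$ and avoid $Y$. Put $w_Y(s)=|W(s)\setminus Y|$. On $\cE(L)$, for $s\le L$, each vertex of $W(s)\setminus Y$ lies in at least $\delta n-1-\log^2n$ available pairs of $F$, so $a_F(s)\ge\delta nw_Y(s)/3$. No pair of $F$ has been accepted as long as $(X,Y)$ is a barrier. So by \eqref{eq:Z}, for all $s_0$ and $x$,
\begin{equation}\label{eq:survive}
\Pr\Bigl(\cE(L),\text{ and $(X,Y)$ is a barrier at some }t\le L\text{ with }\int_{s_0}^tw_Y\ge600x\Bigm|\cF_{s_0}\Bigr)\le e^{-2x}.
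\end{equation}

First take $s_0=0$ and $x=n$. There are at most $3^n$ choices for $(X,Y)$, so a.a.s.\ $\cE(L)$ holds and every barrier at any time $t\le L$ satisfies $\int_0^tw_Y\le600n$. Let $t_2\ge2t_0$ be a large constant, and let $(X,Y)$ and $(X',Y')$ be barriers at a time $t\in[t_2,L]$. There is $s\in[t/2,t]$ with $w_Y(s)+w_{Y'}(s)\le2400n/t$. A minimum cover of $G(s)$ has at least $n/2-n(t/2)^{-3/4}/2$ vertices, and all but $2400n/t$ of them lie in $Y\cap Y'$. Hence
\begin{equation}\label{eq:overlap}
|Y\cap Y'|\ge(1/2-t^{-3/4})n.
\end{equation}
It follows that each of $Y\triangle Y'$ and $V\setminus(X\cup Y)$ has at most $2nt^{-3/4}$ vertices. Fixing $Y'$, these two sets determine $(X,Y)$. So the number of barriers at time $t$ is at most $\exp(O(nt^{-3/4}\log t))\le\exp(nt^{-2/3})$.

Now let $t=2^it_2\le L/2$, and condition on an outcome of $\cF_t$ with at most $\exp(nt^{-2/3})$ barriers. Apply \eqref{eq:survive} to each of them, with $s_0=t$ and $x=nt^{-2/3}$. Summing over the barriers and over $i$, we see that a.a.s., for all these $t$, every barrier at time $2t$ has $w_Y(s)\le600nt^{-5/3}$ for some $s\in[t,2t]$. Comparing $Y$ with a minimum cover of $G(s)$ gives
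\[
\beta(2t)\le d(t)/2+600nt^{-5/3}.
\]
Part (1) follows with $t_1=2t_2$, by monotonicity of $\beta$ and $d$ and the definition of $\cE(L)$.

For (2), list the minimum covers of $G(t)$ as $C_1,\dots,C_\ell$, and let
\[
X_j=V\setminus(C_1\cup\dots\cup C_j),\qquad Y_j=C_1\cap\dots\cap C_j.
\]
Every neighbour of $X_j$ lies in $Y_j$, and a maximum matching matches $Y_j$ into $X_j$. So $(X_j,Y_j)$ is a barrier provided that $|Y_j|\ge\delta n$. This holds for $j=1$. It follows for all $j$ by induction, applying \eqref{eq:overlap} to $(X_{j-1},Y_{j-1})$ and $(V\setminus C_j,C_j)$. Thus $n-|W(t)|=|X_\ell|\ge|Y_\ell|\ge n/2-\beta(t)$.
\end{proof}

\subsection{Small charged sets: clusters}

An isolated vertex $x$ is exposed by every matching. So by Lemma~\ref{lem:charges}, a pair $xa$ that has not been offered is available exactly when $a\in W\cup D$. Define
\[
\theta(t)=\frac{|W(t)|+|D(t)|}{n}\le1,\qquad\Lambda(t)=\int_0^t\theta(s)\,ds.
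\]
Thus $\theta$ is essentially the rate at which an isolated vertex is picked up. We do not yet know how $\Lambda$ grows, but we can already show that deficient clusters die out faster than isolated vertices.

\begin{lem}\label{lem:clusters}
For $t\le L$, both $\E[Q(t)\one_{\cE(t)}]$ and $\E[R(t)e^{\Lambda(t)}\one_{\cE(t)}]$ are $O(ne^{-t/4})$.
\end{lem}

\begin{proof}
Since $Q,R\le n$ and $\Lambda(t)\le t$, we may assume that $t$ exceeds a large constant. Fix disjoint sets $X,Y$ with $|Y|\le|X|=j\le\delta n$, and a tree $H$ with vertex classes $X$ and $Y$. Let $v=|X|+|Y|\le2j$. Let $\mathcal A$ be the event that $\cE(t)$ holds, that $X$ is a cluster of $G(t)$ with neighbourhood $Y$, and that $H\subseteq G(t)$. Let $F$ be the set of pairs between $X$ and $V\setminus(X\cup Y)$. On $\mathcal A$, all the edges of $H$ have been offered by time $t$, and no pair of $F$ has been accepted.

Suppose that $\mathcal A$ holds and $s\le t$. At least $j(|W(s)|-2j)$ pairs of $F$ meet $W(s)$, and at most $j\log^2n$ pairs of $F$ have been offered. So $a_F(s)/n\ge j(|W(s)|/n-0.03)$, and by \eqref{eq:crude},
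\[
\frac1n\int_0^ta_F\ge0.46j(t-t_0)\ge jt/3.
\]
If also $j\ge2$ and $|Y|<j$, then every maximum matching of $G(s)$ exposes a vertex of $X$. So each vertex of $D(s)\setminus(X\cup Y)$ forms an augmenting pair with some vertex of $X$. This gives at least $|D(s)|-2j$ more pairs of $F$, none of which meets $W(s)$. In this case
\[
\frac{a_F(s)}n\ge\theta(s)+(j-1)\frac{|W(s)|}n-0.03j\ge\theta(s)+(j-1)\Bigl(\frac{|W(s)|}n-0.06\Bigr),
\]
and so $\frac1n\int_0^ta_F\ge\Lambda(t)+(j-1)t/3$.

The edges of $H$ are all offered by time $t$ with probability at most $(t/n)^{v-1}$. Condition on their offer times, and use $\E Z_F(t)=1$ with $s_0=0$. This gives
\[
\Pr(\mathcal A)\le(t/n)^{v-1}e^{-jt/3}.
\]
When $j\ge2$ and $|Y|<j$, it also gives
\[
\E[e^{\Lambda(t)}\one_{\mathcal A}]\le(t/n)^{v-1}e^{-(j-1)t/3}.
\]
For each $v$ there are at most $2\binom nvv^{v-2}\le2(en)^v$ choices for $(X,Y,H)$, and each accounts for at most $2j$ vertices. So the two expectations in the lemma are at most
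\[
n\sum_{j\ge1}8j^2(et)^{2j}e^{-jt/3}\qquad\text{and}\qquad n\sum_{j\ge2}8j^2(et)^{2j}e^{-(j-1)t/3}
\]
respectively. Both are at most $ne^{-t/4}$ for large $t$.
\end{proof}

Let $U(t)$ be the indicator of the event that $G(t)$ is unstable. If $U(t)=1$ and $\cE(t)$ holds, then by Lemma~\ref{lem:states} at least $\delta^2n^2/3$ augmenting pairs are available, so $\nu$ increases at rate at least $\delta^2n/3$. After time $s$ it can increase at most $d(s)/2$ times. Therefore, for each $s\le L$,
\begin{equation}\label{eq:unstable}
\E\int_s^LU(t)\one_{\cE(t)}\,dt=O\bigl(\E[d(s)\one_{\cE(s)}]/n\bigr).
\end{equation}
We can now bound all the error terms that will arise.

\begin{lem}\label{lem:errors}
The integrals over $[0,L]$ of $U$, $Q/n$, $\beta/n$ and $R/(k\lor1)$ are all $\Op(1)$.
\end{lem}

\begin{proof}
For $U$ and $Q/n$, apply Markov's inequality to \eqref{eq:unstable} with $s=0$ and to Lemma~\ref{lem:clusters}, recalling that $\cE(L)$ holds a.a.s. Next, $d\le k+1+nU\le Q+1+nU$ by \eqref{eq:witness}, so $\int_0^Ld/n=\Op(1)$. Lemma~\ref{lem:barrier}(1) then gives the bound for $\beta/n$.

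For the last integral, apply Lemma~\ref{lem:drift} with $J=I$ and $\varphi(j)=\sum_{i=1}^j1/i$. All isolated vertices lie in $D$, so at most $I(\theta n-I)$ available pairs have exactly one isolated end, and each of these decreases $\varphi(I)$ by $1/I$. Each of the $\binom I2$ pairs with two isolated ends decreases it by $1/I+1/(I-1)$, and together these contribute at most $I/n$ to the drift. So the drift is at most $\theta$, and
\[
\log(I(t)\lor1)\ge\log n-\Lambda(t)-\Op(1)\qquad\text{for }t\le L.
\]
By \eqref{eq:witness} we have $k\ge\delta I/2$. Hence
\[
\int_0^L\frac{R}{k\lor1}\le\Op(1)\cdot\int_0^L\frac{Re^{\Lambda}}n,
\]
and this is $\Op(1)$ by Lemma~\ref{lem:clusters} and Markov's inequality.
\end{proof}

\subsection{The drift of the local deficiency}

We expect $k$ to decrease at rate about $r(k)$, where $r(j)=j/2$ for even $j$ and $r(j)=j$ for odd $j$. Accordingly, define
\[
\psi(j)=\sum_{i=1}^j\frac1{r(i)}=\frac32\log(j\lor1)+O(1),
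\]
and let $\mu(t)$ be the drift in Lemma~\ref{lem:drift} for $J=k$ and $\varphi=\psi$.

\begin{lem}\label{lem:main}
A.a.s., at all times $t\le L$ with $k(t)\ge1$, we have $\mu=1+O(\eta)$, where
\[
\eta=\one\{t<t_1\}+U+\frac Rk+\frac{Q+\beta+\log^2n}n.
\]
\end{lem}

\begin{proof}
Assume that $\cE(L)$ and the conclusions of Lemma~\ref{lem:barrier} hold, and let $X$ be a witness for $G(t)$. By Lemma~\ref{lem:step}(1), only pairs meeting $X$ can change $k$, and each decreases $\psi(k)$ by at most $6/k$. So $0\le\mu\le6|X|/k\le6(1+R/k)$, using \eqref{eq:witness}. This proves the lemma if $t<t_1$, if $U=1$, or if $Q>\delta n$. Assume that none of these holds. Then $I\le\delta n$, so $I\le k\le I+R$.

Each isolated vertex forms available pairs with at least $\theta n-Q-\log^2n$ unmarked vertices. Since unmarked vertices are not isolated, these pairs are all distinct. Each of them decreases $k$, by Lemma~\ref{lem:step}(2). Thus
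\[
\mu\ge\frac I{r(k)}\Bigl(\theta-\frac{Q+\log^2n}n\Bigr).
\]
In the other direction, at most $I\theta n+Rn$ available pairs meet $X$ in exactly one vertex, and each of them decreases $k$ by at most $1$. There are at most $|X|^2/2$ pairs inside $X$. Thus
\[
\mu\le\frac{I\theta+R}{r(k)}+\frac{3|X|^2}{kn}\le\frac{I\theta+R}{r(k)}+3\Bigl(1+\frac Rk\Bigr)\frac Qn.
\]
Together these estimates give $\mu=\theta k/r(k)+O(\eta)$.

If $G(t)$ is slow then $k$ is even, so $k/r(k)=2$. In this case $|D|\le Q$ by Lemma~\ref{lem:states}, and $|W|=n/2+O(\beta)$ by \eqref{eq:beta} and Lemma~\ref{lem:barrier}(2). So $\theta=1/2+O(\eta)$. If $G(t)$ is fast then $k$ is odd, so $k/r(k)=1$, and \eqref{eq:beta} gives $\theta=1+O(\eta)$. In both cases $\mu=1+O(\eta)$.
\end{proof}

Let $T_0$ be the first time at which $k=0$. We have $k(0)=\lfloor\delta n\rfloor$, so Lemmas~\ref{lem:drift}, \ref{lem:errors} and~\ref{lem:main} give
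\begin{equation}\label{eq:trajectory}
\frac32\log(k(t)\lor1)=\frac32\log n-t+\Op(1)\qquad\text{for }t\le T_0\land L.
\end{equation}
Take $t=T_0\land L$. The left-hand side is nonnegative, so a.a.s.\ $T_0<L$. In that case the left-hand side is zero, and we obtain
\[
T_0=\frac32\log n+\Op(1).
\]
Since $k\le d$, we have $\Tpm\ge T_0$. Between these two times $k=0$ and $d\ge2$, so the graph is unstable. Hence a.a.s.\ $(\Tpm\land L)-T_0\le\int_0^LU$, which is $\Op(1)$ by Lemma~\ref{lem:errors}. So $\Tpm=\frac32\log n+\Op(1)$ as well. By \eqref{eq:clock}, this proves the first assertion of Theorem~\ref{thm:threshold}.

\section{Proof of Theorem~\ref{thm:hitting}}\label{sec:hitting}

Let $t^*=1.4\log n$. We first show that from this time on, isolated vertices are the only small obstructions to a perfect matching.

\begin{lem}\label{lem:noclusters}
A.a.s.\ $R(t)=0$ for all $t\in[t^*,L-1]$.
\end{lem}

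\begin{proof}
On $\cE(t)$ we have $\Lambda(t)\ge0.49(t-t_0)$, by \eqref{eq:crude}. So Lemma~\ref{lem:clusters} gives $\E[R(t)\one_{\cE(t)}]=O(ne^{-0.74t})$. Since $0.74\cdot1.4>1$, Markov's inequality shows that a.a.s.\ $\int_{t^*}^LR<1$.

Let $\rho$ be the first time $t\ge t^*$ at which there is a deficient cluster. Suppose that $\rho\le L-1$, and choose such a cluster $X$. With conditional probability at least $1/e$, no pair meeting $X$ is offered in the next $1/|X|$ units of time. Then $X$ remains a deficient cluster throughout this period, so $\int_{t^*}^LR\ge1$. It follows that $\Pr(\rho\le L-1)=o(1)$.
\end{proof}

By \eqref{eq:trajectory}, a.a.s.\ $2\le k(t^*)<\lfloor\delta n\rfloor$. So by \eqref{eq:witness} and Lemma~\ref{lem:noclusters}, a.a.s.\ $k=I$ throughout $[t^*,L-1]$, and in particular $\Tiso=T_0\in(t^*,L-1)$.

Call a time $t\le L$ \emph{final} if $\cE(t)$ holds, $I(t)=k(t)=1$, $d(t)=2$ and $\beta(t)\le n/\sqrt{\log n}$.

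\begin{lem}\label{lem:final}
A.a.s.\ the times immediately before $\Tiso$ are final.
\end{lem}

\begin{proof}
The condition on $\beta$ follows from Lemma~\ref{lem:barrier}(1). The parameter $I$ jumps from $2$ to $0$ at rate at most $1/n$, so a.a.s.\ this does not happen before time $L$. Hence a.a.s.\ $I=k=1$ immediately before $\Tiso$.

If at that moment $d\ne2$, then the graph is unstable. But while $I=1$, the last isolated vertex is picked up at rate at most $1$. So the probability that it is picked up at a time in $[t^*,L]$ when the graph is unstable is at most
\[
\Pr\bigl(\overline{\cE(L)}\bigr)+\E\int_{t^*}^LU(t)\one_{\cE(t)}\,dt=o(1)+O\bigl((t^*)^{-3/4}\bigr)=o(1),
\]
by \eqref{eq:unstable}.
\end{proof}

At a final time the graph is fast, so by \eqref{eq:beta} the disjoint sets $D$ and $W$ each have $n/2+o(n)$ vertices. The isolated vertex is therefore joined to $D$ at rate $1/2+o(1)$, and to $W$ at rate $1/2+o(1)$. So for each of these two outcomes, the probability that it occurs from a final time is $1/2+o(1)$ times the expected total length of the set of final times. By Lemma~\ref{lem:final} the two probabilities sum to $1-o(1)$, so each is $1/2+o(1)$.

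In the first case the new edge is augmenting, and completes a perfect matching. In the second case it is not augmenting. Thus $\Pr(\mpm=\miso)\to1/2$.

Now condition on a history up to step $\miso$ in which the second case occurs. Discarding an event of probability $o(1)$, we may assume that $k=0$ at this step and that $\miso\le n\log n$. Until a perfect matching appears we then have $d=2$, $k=0$ and $\beta\le n/\sqrt{\log n}$. In particular the graph is unstable. By \eqref{eq:beta}, and since $D_u\subseteq D\subseteq V\setminus W$, the set $D$ and all the sets $D_u$ have $n/2+o(n)$ vertices. So the number of augmenting pairs is
\[
\frac12\sum_{u\in D}|D_u|=(1+o(1))\frac{n^2}8=\Bigl(\frac14+o(1)\Bigr)N.
\]
Only $O(n\log n)$ pairs have been offered. So for fixed $j$, each of the next $j$ steps completes a perfect matching with conditional probability $1/4+o(1)$, given that no earlier step has done so. Therefore
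\[
\Pr(\mpm=\miso+j)\to\frac12\cdot\Bigl(\frac34\Bigr)^{j-1}\cdot\frac14,
\]
which proves Theorem~\ref{thm:hitting}.

It remains to prove the last sentence of Theorem~\ref{thm:threshold}. For $\miso$ to equal $m$, the pair $e_m$ must contain the lowest-numbered isolated vertex of $G_{m-1}$. So $\Pr(\miso=m)\le(2+o(1))/n$, uniformly for $m\le n\log n$. The limiting probabilities in Theorem~\ref{thm:hitting} sum to $1$, so a.a.s.\ $\mpm-\log n\le\miso\le\mpm\le n\log n$. Hence an interval of length $\varepsilon n$ contains $\mpm$ with probability at most $2\varepsilon+o(1)$.

\section{Proof of Proposition~\ref{prop:trajectory}}\label{sec:trajectory}

We may assume that $h=o(\log n)$. Let $g=\sqrt h$. By Section~\ref{sec:threshold}, a.a.s.\ $T_0>\frac32\log n-g$, the error term in \eqref{eq:trajectory} is at most $g$ in absolute value, and
\[
\int_0^LU<g,\qquad\int_0^L\frac R{k\lor1}<\frac g2.
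\]
Assume all this, and let $t\le\frac32\log n-h$, so that $t+g<T_0$. There is $s\in[t,t+g]$ with $R(s)\le k(s)/2$, and then \eqref{eq:witness} gives
\[
I(t)\ge I(s)\ge k(s)/2\ge k(t+g)/2.
\]
If $t\ge g$ then there is $s\in[t-g,t]$ with $U(s)=0$, so
\[
d(t)\le d(s)\le k(s)+1\le2k(t-g).
\]
If $t<g$ we simply use $d(t)\le n$. Since $I\le d$, it follows from \eqref{eq:trajectory} that $I(t)$ and $d(t)$ are both $ne^{-2t/3+O(g)}$. By \eqref{eq:clock}, a.a.s.\ each step $m$ in the stated range occurs at time $2m/n+o(1)$, and the proposition follows.

\section{Proof of Proposition~\ref{prop:cover}}\label{sec:cover}

By Lemma~\ref{lem:barrier}, a.a.s.\ $|W(t)|\le(1/2+O(t^{-3/4}))n$ for all $t\in[t_1,L]$. Also, a.a.s.\ $G(L)$ has a perfect matching. From then on the cover number is $n/2$, so every minimum cover of a later graph is a minimum cover of $G(L)$. Thus $W(t)\subseteq W(L)$ for all $t\ge L$. By \eqref{eq:clock}, a.a.s.\ every step $m\ge Kn$ occurs after time $K$, so it suffices to take $K$ large in terms of $\varepsilon$.

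\section{Concluding remarks}

We have shown that $(\mpm-\frac34n\log n)/n$ is bounded in probability and does not concentrate at a point. It is natural to ask whether it converges in distribution. The errors in our argument come mainly from the first $O(n)$ steps, before the minimum covers have settled near a common set. An answer seems to require a precise description of that period.

A second question concerns the step at which the minimum cover becomes unique. It was proved in \cite{KKMS} that this a.a.s.\ happens within $4n\log n$ steps, and Proposition~\ref{prop:cover} says that the cover is approximately unique much earlier. We expect that it too becomes permanently unique after $\frac34n\log n+O(n)$ steps, but our arguments do not show this. One would need to control how many vertices enter $W$ when an augmenting pair is accepted.

Finally, a hypergraph version of the K\H{o}nig process was proposed in \cite{KKMS}. The local deficiency has natural analogues there, but Lemma~\ref{lem:charges} relies on alternating paths, and we do not know what should replace it.

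\end{document}
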